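\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\lb}{\label}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\dd}{\partial}
\newcommand{\we}{\wedge}

\begin{document}

\title{All Riemann-Christoffel flows in four or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial value problem for the Riemann-Christoffel flow is solved in every
dimension $n\geq 4$ and every signature, without assuming symmetry, compactness or
completeness. A metric can be locally evolved if and only if it is conformally flat
and its Schouten tensor differs from a multiple of the metric by a tensor of rank at
most one. The flow is then unique, it is an explicit rational function of the
parameter, and its lifespan is found exactly. In four dimensional spacetime every
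conformally flat perfect fluid or pure radiation field generates a flow. As an
application, complete Riemannian solitons are studied with no condition on the vector
field. The steady ones are flat, the shrinking ones are covered by the sphere, the
round cylinder or Euclidean space, and there are expanding ones of nonconstant scalar
curvature.
\end{abstract}

\maketitle

The Riemann-Christoffel flow
\ba
\frac{\dd g_{abcd}}{\dd\lambda}&=&-2R_{abcd}, \lb{rcf}\\
g_{abcd}&\equiv& g_{ac}g_{bd}-g_{ad}g_{bc},
\ea
was proposed by Letelier \cite{letelier} in 2007 as a version of Hamilton's Ricci flow
\cite{hamilton} driven by the whole curvature tensor. It has also been studied, under
the name of Riemann flow, by Udri\c{s}te and Hiric\u{a} \cite{udriste,hirica}.

What is known about (\ref{rcf}) is of two kinds. The first concerns the initial value
problem. The trace of (\ref{rcf}) is the Schouten flow \cite{letelier}, whose short
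time existence and uniqueness on closed Riemannian manifolds was left open in
\cite{rb} and has recently been proved by Catino and Mantegazza \cite{cm}. In three
dimensions the two flows coincide. The second concerns particular solutions. Besides
the spaces of constant curvature, Letelier found two Lorentzian examples, a
``detonant'' sphere and a cosmological model. Later work deals mostly with self-similar
solutions, or Riemann solitons \cite{hirica}. For these, and for the related Schouten
solitons, there are rigidity theorems under hypotheses such as compactness, or a vector
field of gradient or other special type \cite{tokura,blaga,mazzieri,borges}.

For $n\geq4$, the dimensions that motivated the flow, the system (\ref{rcf}) is
overdetermined and a solution of its trace need not solve it. To our knowledge the
metrics that can be evolved have not been determined. (Existence for all metrics on a
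closed manifold is asserted in Theorem 3.4 of the preprint in \cite{udriste}, but we
shall see that this fails for $n\geq4$.)

In this note we determine these metrics and integrate the flow in closed form.
Throughout, $M$ is a connected manifold of dimension $n\geq4$. Metrics have any
signature, unless otherwise stated, and are $C^\infty$ in the point and in $\lambda$. A
dot denotes $\dd/\dd\lambda$. Our sign convention is that $R_{abcd}=Kg_{abcd}$ for
constant curvature $K$; Ref.~\cite{letelier} uses the opposite sign and the parameter
$2\lambda$. The Schouten tensor $P$ and the Weyl tensor $W$ are defined by
\ba
P_{ab}&=&\frac{1}{n-2}\Big[R_{ab}-\frac{R}{2(n-1)}g_{ab}\Big],\\
R_{abcd}&=&W_{abcd}+(P\odot g)_{abcd},
\ea
where $(P\odot g)_{abcd}=P_{ac}g_{bd}+P_{bd}g_{ac}-P_{ad}g_{bc}-P_{bc}g_{ad}$. The left
hand side of (\ref{rcf}) is $\dot g\odot g$, which has no Weyl part. Hence (\ref{rcf})
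is equivalent to the pair
\be
W_{abcd}=0,\qquad \dot g_{ab}=-2P_{ab}; \lb{pair}
\ee
compare \cite{letelier,udriste,tokura}. The question is when the second equation
preserves the first.

We call a metric \emph{admissible} if $W=0$ and at each point there is a real number
$K$ such that
\be
P_{ab}=\half Kg_{ab}+Q_{ab},\qquad \mathrm{rank}\,Q\leq1. \lb{adm}
\ee
The decomposition is unique, since the difference of two such tensors $Q$ has rank less
than $n$. We have $Q_{ab}=\pm v_av_b$, where $v$ may vanish or change its causal
character from point to point; no regularity of $K$ or $v$ is assumed. Put
\be
q=Q^a{}_a,\qquad L=K+q .
\ee
Then $Q_{ac}Q^c{}_b=qQ_{ab}$ and
\be
P^a{}_a=\frac{R}{2(n-1)}=\frac{n-2}{2}K+L. \lb{trace}
\ee
Where $q\neq0$, $K$ is the sectional curvature of the planes orthogonal to $v$, and $L$
that of the planes containing $v$. The positive definite admissible metrics are the
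spaces of quasi-constant curvature of Chen and Yano \cite{chenyano}; see \cite{qc} for
their geometry and topology. Our main result is the following.

\emph{Let $g$ be a metric on $M$ and let $I$ be an interval of positive length
containing $0$. Equation (\ref{rcf}) has a solution on $M\times I$ with $g(0)=g$ if and
only if $g$ is admissible and}
\be
1-\lambda K>0,\quad 1-\lambda L>0\quad \mbox{on } M\times I. \lb{life}
\ee
\emph{The solution is unique and equals}
\be
g_{ab}(\lambda)=g_{ab}-2\lambda P_{ab}+\frac{\lambda^2 q}{1-\lambda K}\,Q_{ab},
\lb{sol}
\ee
\emph{where the quantities on the right belong to the initial metric. Each $g(\lambda)$
is admissible, with}
\be
K(\lambda)=\frac{K}{1-\lambda K},\qquad L(\lambda)=\frac{L}{1-\lambda L}. \lb{KL}
\ee

To prove this we use a local orthonormal coframe, $g=\eta_{ij}\theta^i\theta^j$, with
Levi-Civita connection forms $\omega^{ij}$, curvature forms $\Omega^{ij}$ and covariant
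exterior derivative $D$. Write $P^i=P^i{}_j\theta^j$, $Q^i=Q^i{}_j\theta^j$ and
$\Sigma^{ij}=\theta^i\we\theta^j$. When $W=0$ we have
\be
\Omega^{ij}=P^i\we\theta^j+\theta^i\we P^j,\qquad DP^i=0. \lb{cf}
\ee
The second equation, the vanishing of the Cotton tensor, is the classical consequence
of the first and of the Bianchi identity for $n\geq4$.

Suppose first that $g(\lambda)$ is a solution. As in Uhlenbeck's trick for the Ricci
flow \cite{hamilton2}, we transport the coframe by the linear ordinary differential
equation
\be
\dot\theta^i=-P^i. \lb{uhl}
\ee
By (\ref{pair}) it stays orthonormal, and (\ref{cf}) holds for every $\lambda$.
Differentiating $d\theta^i+\omega^i{}_j\we\theta^j=0$ we get
\be
\dot\omega^i{}_j\we\theta^j=DP^i=0 .
\ee
Since $\dot\omega^{ij}$ is antisymmetric, it vanishes, by the algebra that gives the
uniqueness of the Levi-Civita connection. Thus the forms $\omega^{ij}$ and
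$\Omega^{ij}$ do not depend on $\lambda$. Equations (\ref{cf}) and (\ref{uhl}) give
$\dot\Sigma^{ij}=-\Omega^{ij}$, and so every solution is a straight line in the space
of two-forms,
\be
\Sigma^{ij}(\lambda)=\Sigma^{ij}(0)-\lambda\,\Omega^{ij}. \lb{line}
\ee

The equation $\dot\Omega^{ij}=0$ reads
\be
2P^i\we P^j=\dot P^i\we\theta^j+\theta^i\we\dot P^j .
\ee
Fix a point, and let $\alpha=\alpha_i\theta^i$ and $\beta=\beta_j\theta^j$ be elements
of its cotangent space $E$. Contracting with $\alpha_i\beta_j$ and multiplying by
$\alpha\we\beta$ we find
\be
\alpha\we P\alpha\we\beta\we P\beta=0, \lb{alg}
\ee
where $P\alpha=\alpha_iP^i$.

This identity implies (\ref{adm}). In positive signature the implication is the algebra
behind Cartan's theorem on conformally flat hypersurfaces \cite{cartan}, and the same
restriction on the eigenvalues was found in \cite{weyl} for Ricci flows that remain
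conformally flat. Here $P$ need not be diagonalizable, so we argue directly. We may
suppose that $P$ is not a multiple of the identity. Then, for each real eigenvalue $z$,
the kernel and the image of $P-z$ are proper subspaces of $E$. Choose $\alpha\neq0$
outside these finitely many subspaces. The covectors $\alpha$ and $P\alpha$ span a plane
$\Pi$; let $\pi$ be the projection of $E$ onto $E/\Pi$. By (\ref{alg}), for each
$\beta\notin\Pi$ there is a number $\kappa(\beta)$ with
$\pi P\beta=\kappa(\beta)\pi\beta$. If $\pi\beta$ and $\pi\beta'$ are independent,
linearity gives $\kappa(\beta)=\kappa(\beta+\beta')=\kappa(\beta')$. If they are
dependent we compare both with a third covector, which is possible since
$\dim E/\Pi\geq2$. Hence $\kappa$ is constant and the image of $P-\kappa$ lies in $\Pi$.
In particular $\kappa$ is a real eigenvalue, so this image does not contain $\alpha$ and
has dimension at most one. This is (\ref{adm}) with $K=2\kappa$. Admissibility is
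therefore necessary.

Now let $g$ be any admissible metric. We first show that $K$ and $Q$ are smooth, which
is not obvious at the zeros of $q$. The trace-free part of $P$ is the smooth tensor
$S=Q-(q/n)g$, and
\be
\mathrm{tr}\,S^2=\frac{n-1}{n}q^2,\quad
\mathrm{tr}\,S^3=\frac{(n-1)(n-2)}{n^2}q^3 .
\ee
A theorem of Joris \cite{joris} says that a real function on a manifold is $C^\infty$
whenever its square and its cube are $C^\infty$. So $q$ is smooth, and then so are $Q$,
$K$ and $L$.

From $DP^i=0$ and the condition on the rank,
\be
DQ^i=-\half\, dK\we\theta^i,\qquad Q^i\we Q^j=0. \lb{DQ}
\ee
Applying $D$ to the second equation and using the first we obtain
$dK\we(Q^i\we\theta^j+\theta^i\we Q^j)=0$. At a point where $Q\neq0$ write
$Q^i=v^i\nu$, with $\nu$ a covector. Then
\be
dK\we\nu\we(v^i\theta^j-v^j\theta^i)=0 .
\ee
The covectors in parentheses span a space of dimension $n-1\geq3$, which is not
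contained in a plane. Hence $dK\we\nu=0$, and at every point
\be
dK\we Q^i=0. \lb{dKQ}
\ee

In the open set of $M\times\mathbb{R}$ where the inequalities (\ref{life}) hold, define
\be
\theta^i(\lambda)=f\theta^i-\frac{\lambda}{f}Q^i,\qquad f=\sqrt{1-\lambda K}.
\lb{frame}
\ee
These forms are a coframe, because the endomorphism $A=f-\lambda Q/f$ has determinant
\be
\det A=f^{n-2}(1-\lambda L). \lb{det}
\ee
The metric $\eta_{ij}\theta^i(\lambda)\theta^j(\lambda)$ is (\ref{sol}). With $D$ the
derivative of the initial metric, (\ref{DQ}) gives
\be
D\theta^i(\lambda)=\Big(df+\frac{\lambda\,dK}{2f}\Big)\we\theta^i
+\frac{\lambda}{f^2}\,df\we Q^i .
\ee
The first term vanishes by the definition of $f$, and the second by (\ref{dKQ}). So the
initial forms $\omega^{ij}$ and $\Omega^{ij}$ are also the connection and curvature
forms of the coframe (\ref{frame}); this is an instance of the classical deformation of
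a metric by a Codazzi tensor \cite{hicks}. Moreover, since $Q^i\we Q^j=0$,
\be
\Sigma^{ij}(\lambda)=f^2\,\theta^i\we\theta^j
-\lambda(Q^i\we\theta^j+\theta^i\we Q^j),
\ee
which is (\ref{line}). The tensor $g_{abcd}(\lambda)$ is
$\half\Sigma_{ij}(\lambda)\otimes\Sigma^{ij}(\lambda)$, and the curvature tensor of
$g(\lambda)$ is, by its pair symmetry,
\be
\half\Sigma_{ij}(\lambda)\otimes\Omega^{ij}
=\half\Omega_{ij}\otimes\Sigma^{ij}(\lambda).
\ee
Thus $\dot\Sigma^{ij}=-\Omega^{ij}$ implies (\ref{rcf}), and existence is proved.

The Schouten endomorphism of $g(\lambda)$ is $-A^{-1}\dot A$, by (\ref{pair}). Since
$Q^2=qQ$, it equals $-\dot f/f$ plus a multiple of $Q$, which gives the first formula in
(\ref{KL}). Its trace is $-\dd_\lambda\ln\det A$, and the second formula follows from
(\ref{trace}) and (\ref{det}).

It remains to prove uniqueness and the necessity of (\ref{life}). Take any solution on
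$M\times I$, with transported coframe $\tilde\theta^i(\lambda)$ and
$\tilde\theta^i(0)=\theta^i$. Fix a point, and let $J$ be the open interval on which
$1-\lambda K$ and $1-\lambda L$ are positive at that point. For $\lambda\in I\cap J$
both $\tilde\theta^i(\lambda)$ and (\ref{frame}) satisfy (\ref{line}), so corresponding
pairs of covectors span the same planes. Intersecting these planes we get
$\tilde\theta^i(\lambda)=c_i\theta^i(\lambda)$ (no sum), with $c_ic_j=1$ for $i\neq j$.
Then the $c_i$ are all $1$ or all $-1$, and the two metrics agree. If $I$ were not
contained in $J$ it would contain an endpoint of $J$, where the metric would be
degenerate by (\ref{det}) and continuity. This completes the proof.

We note that conformal flatness is not sufficient for existence. The product of the unit
two-sphere and a closed surface of curvature $-1$ is conformally flat, but $P$ has the
two double eigenvalues $\pm\half$, so no flow starts from it, even locally. On the other
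hand, on a relatively compact open set every admissible metric can be evolved both
forward and backward, and no boundary data can be prescribed. We also learn that the
Schouten flow of \cite{cm} remains conformally flat exactly when its initial metric is
admissible, and that it is then given by (\ref{sol}).

For constant curvature, $Q=0$ and $g(\lambda)=(1-\lambda K)g$, as in \cite{udriste}. (The
exponential law of \cite{letelier} results from keeping $K$ fixed along the flow.) More
generally, let $g$ be an admissible Riemannian metric on a closed manifold, for instance
any rotationally symmetric metric on $S^n$. The sectional curvatures at a point fill the
interval between $K$ and $L$. If $k_-$ and $k_+$ are their minimum and maximum over $M$,
the flow exists precisely while
\be
\lambda k_-<1,\qquad \lambda k_+<1 .
\ee
By (\ref{trace}) and (\ref{KL}), at a finite end of this interval the scalar curvature
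has a simple pole at some point. The flow exists for all $\lambda>0$ if and only if
$k_+\leq0$, and for all $\lambda<0$ if and only if $k_-\geq0$. When $k_+<0$,
(\ref{sol}) shows that $g(\lambda)/\lambda$ converges smoothly as $\lambda\to\infty$ to
$-2P-qQ/K$. This tensor has the positive eigenvalues $-K$ and $-L^2/K$, and by
(\ref{KL}) it is a metric of constant curvature $-1$. In the same way, when $k_->0$,
$g(\lambda)/|\lambda|$ tends to a metric of curvature $+1$ as $\lambda\to-\infty$.

We turn to four dimensional spacetimes, with signature $(-+++)$ and field equations
$R_{ab}-\half Rg_{ab}=T_{ab}$. (Reversing the overall sign of the metric reverses
$\lambda$.) Condition (\ref{adm}) becomes
\be
T_{ab}=2Q_{ab}-(K+2L)g_{ab}.
\ee
So the spacetimes that can be evolved are the conformally flat ones whose source has the
form $\pm2v_av_b+pg_{ab}$. For spacelike $v$ this is a tachyonic fluid. For null $v$ it
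is radiation plus a multiple of the metric, and (\ref{sol}) is linear in $\lambda$. By
(\ref{life}), the flows defined for all real $\lambda$ are those with $K=L=0$, that is,
flat space and the conformally flat pure radiation fields, which are listed in
\cite{edgar}. For timelike $v$ we have the conformally flat perfect fluids, namely the
Stephani universes and the generalized interior Schwarzschild solutions \cite{stephani}.
Their density and pressure satisfy $\rho=3K$ and $\rho+3p=-6L$, and therefore
\ba
\rho(\lambda)&=&\frac{\rho}{1-\lambda\rho/3},\\
(\rho+3p)(\lambda)&=&\frac{\rho+3p}{1+\lambda(\rho+3p)/6}.
\ea
The ratio $\rho:p$ is preserved only if $\rho+p=0$, $\rho=0$ or $\rho+3p=0$. These three
cases contain, respectively, the spaces of constant curvature, the detonant sphere and
the cosmological model of \cite{letelier}. (The quantity called $p$ there is $T^1_1$,
which in the signature of that paper is minus our $p$.)

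As a first example take any Robertson-Walker metric $-dt^2+a(t)^2h$, with $h$ of
constant curvature $k$. Here $K=(k+a_{,t}^2)/a^2$ and $L=a_{,tt}/a$, and the flow is
\ba
ds^2&=&-\frac{(a-\lambda a_{,tt})^2}{a^2-\lambda(k+a_{,t}^2)}\,dt^2 \nonumber\\
&&+\,[a^2-\lambda(k+a_{,t}^2)]\,h .
\ea
The function $a$ is arbitrary; Letelier's model has $k=0$ and $a$ linear in $t$.

As a second example take
\be
ds^2=\pm N(t,x)^2dt^2+h, \lb{lapse}
\ee
with $h$ a Riemannian metric independent of $t$. The slices are totally geodesic, and
the plane spanned by $\dd_t$ and a unit vector $X$ tangent to a slice has curvature
$-\nabla^2N(X,X)/N$, the Hessian being that of $h$. Hence (\ref{lapse}) is admissible,
in any dimension, if $h$ has constant curvature $K$ and, for some function $L$,
\be
\nabla^2N=-LN\,h. \lb{hess}
\ee
For Euclidean $h$ we get the flows
\be
N=b_0(t)+{\bf b}_1(t)\cdot{\bf x}+b_2(t)\,(|{\bf x}|^2+2\lambda),
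\ee
with arbitrary coefficients. The detonant sphere is the case $b_0=0$, ${\bf b}_1=0$.

Finally we apply the solution to Riemann solitons. These are the metrics for which there
are a vector field $V$ and a constant $\sigma$ with
$\mathcal{L}_Vg_{abcd}=2\sigma g_{abcd}-2R_{abcd}$, or equivalently
\be
W=0,\qquad \mathcal{L}_Vg=\sigma g-2P. \lb{soliton}
\ee
A soliton is shrinking, steady or expanding when $\sigma$ is positive, zero or negative.
For gradient $V$ see \cite{mazzieri,borges,tokura}. We assume nothing on $V$ or on the
curvature.

\emph{Every Riemann soliton with $n\geq4$, of any signature, is admissible. If the metric
is Riemannian and complete, then $V$ is complete and all sectional curvatures lie in the
closed interval between $0$ and $\sigma$. In particular a complete steady soliton is
flat. The universal cover of a complete shrinking soliton is the round $S^n$, the round
cylinder $\mathbb{R}\times S^{n-1}$, or Euclidean $\mathbb{R}^n$.}

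Let $\varphi_\tau$ be the local flow of $V$, and put
$\lambda=(1-e^{-\sigma\tau})/\sigma$, or $\lambda=\tau$ if $\sigma=0$. Since $P_{ab}$ is
unchanged by constant rescalings of the metric,
\be
g(\lambda)=e^{-\sigma\tau}\varphi_\tau^*g \lb{self}
\ee
solves (\ref{pair}). Given a point $x$ and a compact interval of $\tau$, containing $0$,
on which its trajectory exists, (\ref{self}) is defined in a neighborhood of $x$, and the
main result applies there. So $g$ is admissible, and (\ref{life})--(\ref{KL}) hold at $x$
as long as its trajectory exists. Differentiating (\ref{KL}) at $\tau=0$ we find
\be
V(K)=K(K-\sigma),\qquad V(L)=L(L-\sigma). \lb{VK}
\ee

From now on $g$ is Riemannian and complete. The eigenvalues of $g(\lambda)$ relative to
$g$ are $1-\lambda K$ and $(1-\lambda L)^2/(1-\lambda K)$. Since $\varphi_\tau$ preserves
$V$, for bounded $\tau$ we have
\be
|V(\varphi_\tau x)|^2=e^{\sigma\tau}g(\lambda)(V,V)\big|_x
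\leq\frac{C}{1-\lambda K(x)},
\ee
with $C$ independent of $\tau$. The square root of the right hand side is integrable over
any bounded interval on which $1-\lambda K(x)>0$. Thus a trajectory has finite length in
bounded time, stays in a compact set, and can be continued. So $V$ is complete. Then
(\ref{life}) holds for all $\lambda$ with $\sigma\lambda<1$, which means that $K$ and $L$
lie between $0$ and $\sigma$.

In the shrinking case we rescale so that $\sigma=1$. We first show that large balls are
invariant under the backward flow of $V$, by an estimate familiar from Ricci solitons
\cite{wylie}. Let $c(s)$ be a minimizing unit speed geodesic of length $r\geq2$ starting
at a fixed point $o$. Since $R\geq0$, (\ref{soliton}) gives
\be
\frac{d}{ds}\,g(V,c')\geq\frac12-\frac{\mathrm{Ric}(c',c')}{n-2}.
\ee
The second variation formula with $\chi=\min(s,1,r-s)$ yields
$\int\chi^2\,\mathrm{Ric}(c',c')\,ds\leq2(n-1)$. As $\mathrm{Ric}(c',c')\leq n-1$, it
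follows that $\int\mathrm{Ric}(c',c')\,ds\leq4(n-1)$, and so
\be
g(V,c'(r))\geq r/2-|V(o)|-6 .
\ee
By the first variation of length, the distance from $o$ decreases along $-V$ whenever it
exceeds $2|V(o)|+12$. Hence $\varphi_{-1}(B)\subset B$ for every sufficiently large
closed ball $B$ centered at $o$.

The trace of (\ref{soliton}) is $\mathrm{div}\,V=\frac n2-\frac{n-2}{2}K-L$. Together
with (\ref{VK}) it gives $\mathrm{div}(K^{(n-2)/2}L\,V)=0$ on the invariant open set $U$
where $KL>0$. So the measure $d\mu=K^{(n-2)/2}L\,d\mathrm{vol}$ is preserved by
$\varphi_\tau$, and for $F=K+L$,
\be
\int_B F\circ\varphi_{-1}\,d\mu=\int_{\varphi_{-1}(B)}F\,d\mu\leq\int_BF\,d\mu .
\ee
But (\ref{VK}) shows that $F\circ\varphi_{-1}\geq F$, with strict inequality at every
point of $U$ except those where $K=L=1$. Therefore $K=L=1$ on $U$, and $U$ is also
closed. Either $g$ has constant curvature one, or $KL$ vanishes identically.

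Suppose that $KL\equiv0$. Where $q\neq0$ write locally $Q^i=qu^iu$, with $u=u_j\theta^j$
of unit length. By (\ref{dKQ}), $dK=K'u$, the prime being the derivative along $u$, and
(\ref{DQ}) becomes
\be
u^i\,d(qu)+q\,Du^i\we u=\half K'\theta^i\we u .
\ee
Contracting with $u_i$, and substituting the result back, we get
\be
d(qu)=0,\qquad \nabla_Xu=\frac{K'}{2q}X\quad(X\perp u). \lb{cod}
\ee

Assume that $K>0$ somewhere. On the set where $K>0$ we have $L=0$ and $q=-K$, so $du=0$
and the integral curves of $u$ are geodesics. With $w=K^{-1/2}$, (\ref{cod}) reads
$\nabla_Xu=(w'/w)X$, and the Riccati equation of this geodesic congruence is
$w''/w=-L=0$. Since $w$ stays finite over finite distances, these geodesics never leave
the set $K>0$. A positive affine function on the whole line is constant, so $dK=0$ on
this set. Hence $K$ is a positive constant on $M$ and $u$ is parallel. By the de Rham
theorem the universal cover is $\mathbb{R}\times S^{n-1}$.

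Assume instead that $K\equiv0$ and $L>0$ somewhere. On the set where $L>0$, (\ref{cod})
gives locally $u=N\,dt$, with $N=1/L$ and totally geodesic level sets of $t$. The metric
then has the form (\ref{lapse}), and (\ref{hess}) holds. So $d^2N/ds^2=-1$ along any unit
speed geodesic that starts orthogonally to $u$. Since $N$ stays bounded above, the
geodesic never leaves the set $L>0$. But then $N$ becomes negative, a contradiction. Thus
$K\equiv0$ implies that $g$ is flat, and the statement is proved. The three spaces do
occur, with $V=0$ on the sphere, $V=t\dd_t$ along the axis of the cylinder, and
$V=\half{\bf x}\cdot\dd_{\bf x}$ on Euclidean space.

There is no such rigidity for expanding solitons. In every dimension $n\geq4$ the metric
(\ref{lapse}), with the upper sign and $t\in\mathbb{R}$, is a soliton with $\sigma=-1$
when $h$ is the metric of Euclidean space and
\be
N=2+|{\bf x}|^2,\qquad V=\half(t\dd_t-{\bf x}\cdot\dd_{\bf x}).
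\ee
Indeed $K=0$, $L=-2/N$, and both $\mathcal{L}_Vg$ and $-g-2P$ equal $-g+4N\,dt^2$. A
second example has $h$ the metric of hyperbolic space and
\be
N=e^{-t}+\cosh r,\qquad V=\dd_t,
\ee
where $r$ is the hyperbolic distance from a point. Here $K=-1$, $L=-\cosh r/N$, and both
tensors equal $-2e^{-t}N\,dt^2$. The two metrics are complete, because $N\geq1$, and have
nonconstant scalar curvature. Neither is a soliton for any gradient field. For such a
field (\ref{soliton}) would give $DV^i=\half\sigma\theta^i-P^i$, hence
$\Omega^i{}_jV^j=0$. As the Ricci tensor is negative definite, $V$ would vanish and the
curvature would be constant.

To sum up, for $n\geq4$ the Riemann-Christoffel flow leaves the connection forms fixed
and moves the two-forms $\theta^i\we\theta^j$ along a straight line. It can be started
exactly from the conformally flat metrics that satisfy (\ref{adm}), all its solutions are
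given by (\ref{sol}), and its complete steady and shrinking Riemannian solitons are the
standard ones. Two of the generalizations suggested in \cite{letelier} give nothing
further. If $R_{abcd}$ is replaced by $W_{abcd}$, the argument leading to (\ref{pair})
forces $W=0$ and $\dot g=0$. For $n=4$, an added multiple of $\varepsilon_{abcd}$ must
vanish, since the other terms have no totally antisymmetric part. We have not listed all
the expanding solitons, nor treated the version of (\ref{rcf}) with second derivatives in
$\lambda$ \cite{letelier,udriste}, to which the reduction (\ref{pair}) does not apply.

\end{document}
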